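\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CVEM}{\mathrm{CV}_\mathrm{EM}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\internal}{\mathrm{internal}}
\newcommand{\vertex}{\mathrm{vertex}}
\newcommand{\Sd}{\mathfrak{S}_d}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Ideals of equivariant tree models via generalised inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Kuttler proved that the ideal of an equivariant tree model
can be computed from the ideals of its substars, and that it is the sum
of the ideals of its flattenings at vertices. We give short proofs of
both theorems in their full generality. In place of invariant theory and
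schemes we use the fact that a linear map commuting with a finite group
has a generalised inverse that also commutes with the group. The
generators of the ideal come out in closed form, without recursion.
\end{abstract}

\maketitle

\section{Set-up and statements} \label{sec:Setup}

A Markov process on an evolutionary tree predicts how often each pattern
of nucleotides occurs among the species at the leaves. As the transition
matrices vary, the predictions sweep out a dense subset of an algebraic
variety, whose equations can be used to compare the tree with data. By
two theorems of Draisma and Kuttler \cite{DK}, all these equations arise
from single vertices of the tree. The purpose of this paper is to prove
those theorems by linear algebra. We begin by recalling the objects
introduced in \cite{DK}.

Throughout, $K$ is an algebraically closed field of characteristic zero,
$G$ is a finite group, and a \emph{module} is a finite-dimensional
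$KG$-module. Trees are finite with at least one edge. We write $p\sim q$
for adjacent vertices, and we split $\vertex(T)$ into the set $\leaf(T)$
of vertices of valency one and its complement $\internal(T)$.

\begin{de}
A \emph{$G$-spaced tree} is a tree $T$ with a module $V_p$ at each vertex
$p$, a non-degenerate $G$-invariant symmetric bilinear form $(.\mid.)$ on
each $V_p$, and a $G$-stable orthonormal basis $B_p$ of $V_p$ for each
internal vertex $p$. We put $L(T):=\bigotimes_{p\in\leaf(T)}V_p$.
\end{de}

In \cite{DK} leaves may carry bases as well, but these do not affect the
models. If $U,V$ are tensor products of some of the $V_p$, then the forms
identify $U$ with $U^*$ and $(V\otimes U)^G$ with $\Hom_G(U,V)$. For an
internal vertex $q$ of valency $k$ we have the $G$-invariant linear form
\[
 \delta_q\colon V_q^{\otimes k}\to K,\qquad
 w_1\otimes\cdots\otimes w_k\mapsto
 \sum_{b\in B_q}(b\mid w_1)\cdots(b\mid w_k).
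\]

\begin{de}
A \emph{$G$-representation} $A$ of $T$ consists of one tensor
$A_{pq}\in(V_p\otimes V_q)^G=\Hom_G(V_q,V_p)$ for each edge $pq$; its
transpose is written $A_{qp}$. The tensor product of these tensors has
one factor $V_q$ for each edge at $q$. Contracting these factors with
$\delta_q$, for every internal $q$, leaves a tensor
$\Psi_T(A)\in L(T)^G$. Let $M(T)$ be the set of all $\Psi_T(A)$. Its
Zariski closure $\CVEM(T)$ is the \emph{equivariant model} of $T$; for
trivial $G$ it is the \emph{general Markov model}.
\end{de}

Carrying out the contractions one vertex at a time gives the recursive
definition of $\Psi_T$ in \cite{DK}. We write $I(X)$ for the ideal of all
polynomials vanishing on a subset $X$ of a vector space, and abbreviate
\[ I(T):=I(\CVEM(T))=I(M(T))\subseteq K[L(T)^G]. \]
The ideal of the model in $K[L(T)]$ is the preimage of $I(T)$. So the
theorems below carry over to that ring, once the linear equations of
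$L(T)^G$ are added to the generators.

For $p\sim q$, deleting the edge $pq$ splits $T$ into a \emph{$p$-side}
and a \emph{$q$-side}. Let $L_{pq}$ be the tensor product of the modules
at those leaves of $T$ that lie on the $p$-side. Then
\[
 L(T)^G=\Hom_G(L_{qp},L_{pq}),\qquad\text{and}\qquad
 L(T)=\bigotimes_{p\sim q}L_{pq}\quad\text{if $q$ is internal.}
\]

\begin{de}
The \emph{substar} $S_q$ is the $G$-spaced tree formed by $q$ and its
neighbours. The \emph{flattening} $\flat_qT$ is obtained from $S_q$ by
replacing $V_p$ with $L_{pq}$ for each $p\sim q$. Thus
$L(\flat_qT)=L(T)$.
\end{de}

We need one more piece of terminology. For an irreducible module
$\omega$, the \emph{$\omega$-block} of $\Psi\in\Hom_G(U,V)$ is the matrix,
in any fixed bases, of the induced map
$\Hom_G(\omega,U)\to\Hom_G(\omega,V)$. Given a module $P$, the
\emph{$P$-minors} of $\Psi$ are the minors of order
$1+\dim\Hom_G(\omega,P)$ of its $\omega$-block, for all $\omega$.

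The first theorem is \cite[Theorem~1.6]{DK}, which expresses $I(T)$ in
the ideals of the substars with at least three leaves. There the
expression is the output of a recursive algorithm; here it is a list.

\begin{thm} \label{thm:Substars}
Let $T$ be a $G$-spaced tree. For each vertex $q$ of valency at least
three let $F_q$ be a generating set of $I(S_q)$. Then $I(T)$ is generated
by the following polynomials in $\Psi\in L(T)^G$:
\begin{enumerate}
\item[(a)] for each ordered pair $(p,q)$ of adjacent vertices, the
$V_p$-minors of $\Psi$, regarded as a map $L_{qp}\to L_{pq}$;
\item[(b)] for each $q$ of valency at least three and each $f\in F_q$,
the coefficients of $f\bigl((\bigotimes_{p\sim q}v_p)\Psi\bigr)$,
expanded as a polynomial in the coordinates of the maps
$v_p\in\Hom_G(L_{pq},V_p)$.
\end{enumerate}
This list is finite if the $F_q$ are.
\end{thm}

The second theorem is \cite[Theorem~1.7]{DK}.

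\begin{thm} \label{thm:Flattening}
Every $G$-spaced tree $T$ satisfies
\[ I(T)=\sum_{q\in\vertex(T)}I(\flat_qT). \]
\end{thm}

\begin{re} \label{re:Leaves}
If $T$ is a single edge, then $M(T)=L(T)^G$ and $I(T)=0$. In particular,
the leaves of a tree contribute nothing to the sum.
\end{re}

For the general Markov model, Allman and Rhodes \cite{AR} proved
set-theoretic versions of these theorems and conjectured
Theorem~\ref{thm:Flattening}. Group-based models were treated by
Sturmfels and Sullivant \cite{SS}, whose gluing argument was later
developed into the toric fibre product \cite{Su}. Recently
Theorem~\ref{thm:Flattening} was applied in \cite{HCSS} to find the
ideals of tree tensor network varieties.

The only earlier proof of the general case that we know of is the one in
\cite{DK}. It rests on a formula for the ideal of a product of two
schemes of matrices, obtained from the First Fundamental Theorem of
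invariant theory and the Reynolds operator of a product of general linear
groups. The tree is then subdivided and cut into smaller trees, and
equations are carried from one ambient space to the next by means of
determinantal ideals and possibly non-reduced schemes.

We retain from \cite{AR,DK} the idea of reading a cut in the tree as a
matrix product, and Proposition~\ref{prop:Product} is the product formula
of \cite{DK}, for sets instead of schemes. The new ingredient is its
proof: the $d$-th tensor powers of equivariant maps span spaces in which
every $t$ can be written as $tst$, and the formula is then immediate.
That last step is borrowed from ring theory, where it shows that in a von
Neumann regular ring the intersection of a right ideal and a left ideal
is their product; see Kov\'acs \cite{Ko} and Is\'eki \cite{Is}. We also
change the induction, so that it never leaves the space $L(T)^G$. As a
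result Theorem~\ref{thm:Flattening} is proved from scratch, without even
decomposing a module into irreducibles. The only result quoted for
Theorem~\ref{thm:Substars} is the classical description of the ideal of
matrices of bounded rank, which \cite{DK} uses as well.

Section~\ref{sec:Powers} contains the linear algebra. In
Section~\ref{sec:Proofs} we prove Theorem~\ref{thm:Flattening} and deduce
Theorem~\ref{thm:Substars} from it.

\section{Multiplying tensor powers of maps} \label{sec:Powers}

For a subset $X$ of a finite-dimensional vector space $E$ and an integer
$d\geq1$, put
\[
 X^{(d)}:=\operatorname{span}\{x^{\otimes d}\mid x\in X\}
 \subseteq E^{\otimes d}.
\]
The space $E^{(d)}$ consists of all tensors fixed by the symmetric group
$\Sd$, as the polarisation identity shows:
\[
 \sum_{\sigma\in\Sd}x_{\sigma(1)}\otimes\cdots\otimes x_{\sigma(d)}
 =\sum_{D\subseteq\{1,\ldots,d\}}(-1)^{d-|D|}
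 \Bigl(\sum_{i\in D}x_i\Bigr)^{\otimes d}.
\]
The space $K[E]_d$ of homogeneous polynomials of degree $d$ is dual to
$E^{(d)}$ under the pairing $\langle f,x^{\otimes d}\rangle=f(x)$. By a
\emph{cone} we mean a non-empty subset $X\subseteq E$, not necessarily
closed, with $KX=X$. Its ideal is homogeneous, with $I(X)_0=0$, and
\begin{equation} \label{eq:Dual}
 I(X)_d\text{ and }X^{(d)}\text{ are each other's annihilators.}
\end{equation}
If $X$ consists of linear maps $U\to V$, then we regard $X^{(d)}$ as a
space of linear maps $U^{\otimes d}\to V^{\otimes d}$. For sets $X,Y$ of
composable maps write $XY:=\{xy\mid x\in X,\ y\in Y\}$. Since
$x^{\otimes d}y^{\otimes d}=(xy)^{\otimes d}$, we have
\begin{equation} \label{eq:Mult}
 X^{(d)}Y^{(d)}\subseteq(XY)^{(d)}.
\end{equation}

\begin{lm} \label{lm:Inverse}
Let $U,V$ be modules. For every $t\in\Hom_G(U,V)^{(d)}$ there is an
$s\in\Hom_G(V,U)^{(d)}$ with $t=tst$.
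\end{lm}

\begin{proof}
The finite group $\Gamma:=G^d\rtimes\Sd$ acts on $U^{\otimes d}$ and
$V^{\otimes d}$. Taking invariants in $\Hom(U,V)^{\otimes d}$, first
under $G^d$ and then under $\Sd$, gives
\[
 \Hom_\Gamma(U^{\otimes d},V^{\otimes d})
 =\bigl(\Hom_G(U,V)^{\otimes d}\bigr)^{\Sd}=\Hom_G(U,V)^{(d)},
\]
and likewise with $U$ and $V$ interchanged. Choose a linear map
$s_0\colon V^{\otimes d}\to U^{\otimes d}$ that sends each vector in a
basis of the image of $t$ to a preimage; then $ts_0t=t$. As $t$ commutes
with $\Gamma$, each $\gamma s_0\gamma^{-1}$ with $\gamma\in\Gamma$
satisfies the same equation. So does their average $s$, which commutes
with $\Gamma$.
\end{proof}

\begin{prop} \label{prop:Product}
Let $U,Q,P,V$ be modules, and let $X\subseteq\Hom_G(P,V)$ and
$Y\subseteq\Hom_G(U,Q)$ be non-empty sets. Then in $K[\Hom_G(U,V)]$ we
have
\[
 I\bigl(X\Hom_G(Q,P)\,Y\bigr)
 =I\bigl(X\Hom_G(U,P)\bigr)+I\bigl(\Hom_G(Q,V)\,Y\bigr).
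\]
\end{prop}

\begin{proof}
Call the three cones $Z,Z_1,Z_2$, from left to right. By their definition,
$Z\subseteq Z_1\cap Z_2$ and $Z_1\Hom_G(V,U)\,Z_2\subseteq Z$. If
$t\in Z_1^{(d)}\cap Z_2^{(d)}$, then Lemma~\ref{lm:Inverse} and
\eqref{eq:Mult} give
\[
 t=tst\in Z_1^{(d)}\Hom_G(V,U)^{(d)}Z_2^{(d)}\subseteq Z^{(d)}.
\]
Hence $Z^{(d)}=Z_1^{(d)}\cap Z_2^{(d)}$ for all $d$. Now take
annihilators.
\end{proof}

Nothing more is needed for Theorem~\ref{thm:Flattening}. The rest of this
section serves to compare a flattening with a substar. The next
proposition is an equivariant form of the inheritance of equations from
small tensor factors to large ones; compare \cite{LM},
\cite[Section~6]{AR}, and the corollary to the product formula in
\cite{DK}.

Let $P_1,\ldots,P_k$ and $L_1,\ldots,L_k$ be modules. We let
$u=\bigotimes_iu_i$ and $v=\bigotimes_iv_i$ range over all tensor products
of maps $u_i\in\Hom_G(P_i,L_i)$ and $v_i\in\Hom_G(L_i,P_i)$, respectively.
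For each $i$, identify $E:=(\bigotimes_jL_j)^G$ with $\Hom_G(N_i,L_i)$,
where $N_i:=\bigotimes_{j\neq i}L_j^*$, and let
\[ R_i:=\Hom_G(P_i,L_i)\Hom_G(N_i,P_i)\subseteq E \]
be the cone of maps that factor through $P_i$.

\begin{prop} \label{prop:Inherit}
Let $Z\subseteq(\bigotimes_iP_i)^G$ be a cone and put
$\widetilde Z:=\bigcup_u uZ\subseteq E$. Then $I(\widetilde Z)$ is
contained in the ideal $J$ generated by $I(R_1),\ldots,I(R_k)$ and all
polynomials $f\circ v$ with $f\in I(Z)$.
\end{prop}

\begin{proof}
By \eqref{eq:Dual} it suffices to show that every $t\in E^{(d)}$
annihilated by $J_d$ lies in $\widetilde Z^{(d)}$. Such a $t$ lies in each
$R_i^{(d)}$. Moreover $v^{\otimes d}t\in Z^{(d)}$ for all $v$, because
$\langle f,v^{\otimes d}t\rangle=\langle f\circ v,t\rangle=0$ for
$f\in I(Z)_d$.

Write $t_i$ for $t$ regarded as a map
$N_i^{\otimes d}\to L_i^{\otimes d}$. Lemma~\ref{lm:Inverse} gives
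$t_i=t_is_it_i$, and by \eqref{eq:Mult}
\[
 e_i:=t_is_i\in R_i^{(d)}\Hom_G(L_i,N_i)^{(d)}
 \subseteq\bigl(\Hom_G(P_i,L_i)\Hom_G(L_i,P_i)\bigr)^{(d)}.
\]
The equation $e_it_i=t_i$ says that $t\in\bigotimes_jL_j^{\otimes d}$ is
fixed by $e_i$ acting on the $i$-th factor. Therefore
$t=(e_1\otimes\cdots\otimes e_k)t$. Expanding each $e_i$ in maps
$(u_iv_i)^{\otimes d}$, we find that $t$ is a linear combination of
tensors $u^{\otimes d}v^{\otimes d}t$, and these lie in
$u^{\otimes d}Z^{(d)}\subseteq\widetilde Z^{(d)}$.
\end{proof}

To name generators of the $I(R_i)$ we use the classical theorem that
\emph{the ideal of the set of $m\times n$-matrices of rank at most $l$ is
generated by the minors of order $l+1$}; see \cite{BV}.

\begin{lm} \label{lm:Minors}
For modules $U,P,V$, the ideal of $\Hom_G(P,V)\Hom_G(U,P)$ in
$K[\Hom_G(U,V)]$ is generated by the $P$-minors.
\end{lm}

\begin{proof}
By Schur's lemma, taking blocks identifies $\Hom_G(U,V)$ with a product
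of matrix spaces, compatibly with composition. So a map factors through
$P$ if and only if each $\omega$-block has rank at most
$\dim\Hom_G(\omega,P)$. The ideal of a Cartesian product of varieties is
generated by the ideals of the factors, to which the quoted theorem
applies.
\end{proof}

\section{Proofs of the two theorems} \label{sec:Proofs}

Let $A$ be a $G$-representation of $T$ and let $p\sim q$. If $p$ is
internal, take the tensors on the edges within the $p$-side and perform
all contractions on that side, leaving open the argument of $\delta_p$
that belongs to the edge $pq$. This yields a map
$x_{pq}\in\Hom_G(V_p,L_{pq})$. If $p$ is a leaf, let $x_{pq}$ be the
identity of $V_p=L_{pq}$. By definition
$\Psi_T(A)=(x_{pq}\otimes x_{qp})A_{pq}$, which as a map
$L_{qp}\to L_{pq}$ is $x_{pq}A_{pq}x_{qp}^{\mathsf T}$. The three factors
depend on disjoint sets of edges, so
\begin{equation} \label{eq:Edge}
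 M(T)=X\Hom_G(V_q,V_p)\,Y,
\end{equation}
where $X$ is the set of all $x_{pq}$ and $Y$ the set of all
$x_{qp}^{\mathsf T}$ as $A$ varies. Here $X$ depends only on the $p$-side
of the $G$-spaced tree, and $Y$ only on the $q$-side. Similarly, leaving
the contraction at an internal vertex $q$ until last gives
\begin{equation} \label{eq:Vertex}
 \Psi_T(A)=\sum_{b\in B_q}\ \bigotimes_{p\sim q}x_{pq}A_{pq}b.
\end{equation}
If $T$ is a star with centre $q$, then all $x_{pq}$ in this formula are
identity maps.

\begin{proof}[Proof of Theorem~\ref{thm:Flattening}]
By Remark~\ref{re:Leaves} we may assume that $T$ has internal vertices,
and sum over those only. Let $C$ be a non-empty connected set of internal
vertices. Define $\flat_CT$ as the subtree formed by $C$ and its
neighbours, with $V_p$ replaced by $L_{pq}$ whenever $p\notin C$ is
adjacent to $q\in C$. Then $L(\flat_CT)=L(T)$, and the extreme cases are
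$\flat_{\{q\}}T=\flat_qT$ and $\flat_{\internal(T)}T=T$. So it suffices to
prove that
\[ I(\flat_CT)=\sum_{q\in C}I(\flat_qT), \]
which we do by induction on $|C|$. The case $|C|=1$ is trivial.

If $|C|>1$, choose an edge $pq$ within $C$. It splits $C$ into connected
sets $C_1\ni p$ and $C_2\ni q$. The tree $\flat_{C_1}T$ has the same
$p$-side as $\flat_CT$, and its $q$-side is a single leaf with module
$L_{qp}$. Likewise $\flat_{C_2}T$ has the same $q$-side as $\flat_CT$, and
its $p$-side is a single leaf with module $L_{pq}$. Applying
\eqref{eq:Edge} to the three trees therefore gives
\begin{align*}
 M(\flat_CT)&=X\Hom_G(V_q,V_p)\,Y,\\
 M(\flat_{C_1}T)&=X\Hom_G(L_{qp},V_p),\\
 M(\flat_{C_2}T)&=\Hom_G(V_q,L_{pq})\,Y,
\end{align*}
with the same $X$ and $Y$ throughout. By Proposition~\ref{prop:Product} we
have $I(\flat_CT)=I(\flat_{C_1}T)+I(\flat_{C_2}T)$, and the induction
hypothesis applies to both terms.
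\end{proof}

\begin{re}
This proof works over any field of characteristic zero, and with
arbitrary $G$-invariant linear forms in place of the $\delta_q$.
\end{re}

\begin{proof}[Proof of Theorem~\ref{thm:Substars}]
Let $J$ be the ideal generated by (a) and (b). As $K$ is infinite, the
coefficients in (b) that come from one $f$ span the same space as the
polynomials $f\circ v$, where $v=\bigotimes_{p\sim q}v_p$ takes all its
values. As $f\mapsto f\circ v$ is a ring homomorphism, we may thus replace
(b) by all $f\circ v$ with $f\in I(S_q)$ without changing $J$.

We first check that $J\subseteq I(T)$. The minors (a) vanish on $M(T)$
because, by \eqref{eq:Edge}, its elements factor through $V_p$. By
\eqref{eq:Vertex},
\[
 v\Psi_T(A)=\sum_{b\in B_q}\ \bigotimes_{p\sim q}(v_px_{pq}A_{pq})b
 \in M(S_q),
\]
so the polynomials $f\circ v$ vanish on $M(T)$ as well.

For the converse it suffices, by Theorem~\ref{thm:Flattening}, to show
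that $I(\flat_qT)\subseteq J$ for each internal vertex $q$. Suppose that
$q$ has valency two, and let $p$ be one of its neighbours. Then
$M(\flat_qT)$ consists of the tensors
$\sum_{b\in B_q}xb\otimes yb=xy^{\mathsf T}$ with
$x\in\Hom_G(V_q,L_{qp})$ and $y\in\Hom_G(V_q,L_{pq})$. These are exactly
the maps $L_{pq}\to L_{qp}$ that factor through $V_q$. By
Lemma~\ref{lm:Minors}, $I(\flat_qT)$ is generated by the minors (a) for
the pair $(q,p)$.

If $q$ has neighbours $p_1,\ldots,p_k$ with $k\geq3$, apply
Proposition~\ref{prop:Inherit} with $P_i:=V_{p_i}$, $L_i:=L_{p_iq}$ and
$Z:=M(S_q)$. Formula \eqref{eq:Vertex} for the two stars shows that
$\widetilde Z\subseteq M(\flat_qT)$. By Lemma~\ref{lm:Minors}, $I(R_i)$ is
generated by the minors (a) for the pair $(p_i,q)$. Hence
$I(\flat_qT)\subseteq I(\widetilde Z)\subseteq J$.
\end{proof}

\begin{ex}
Let $G$ be trivial, let all $V_p$ have dimension two, and let all internal
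vertices have valency three. A general $2\times2\times2$-tensor is a sum
of two pure tensors, so $I(S_q)=0$ for all $q$, and the list (b) may be
taken empty. Thus $I(T)$ is generated by the $3\times3$-minors of the
matrices $\Psi\colon L_{qp}\to L_{pq}$. This is the conjecture of Pachter
and Sturmfels that was first proved in \cite{AR}.
\end{ex}

\end{document}
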